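# The Poincaré–Einstein Dirichlet-to-Neumann tensor and conformal fundamental forms of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blitz, Gover, Kopiński and Waldron showed that the Dirichlet-to-Neumann tensor of an even-dimensional Poincaré–Einstein manifold is a natural conformal hypersurface invariant. Blitz and Gover extended it to arbitrary hypersurfaces as a conformal fundamental form of critical order. We determine all dimensions and orders in which conformal fundamental forms exist, and give closed formulas for them. In even dimensions they are complete and independent invariants of the infinite jet of a conformal structure along a hypersurface. We use them to characterize Poincaré–Einstein structures, both formally and on an actual neighbourhood of the boundary. In odd dimensions $d\ge5$, a smooth Poincaré–Einstein structure has a Dirichlet-to-Neumann hypersurface invariant if and only if its conformal infinity is locally conformally flat.

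## 1. Introduction

### 1.1 Setting

Let $(M,\mathbf c)$ be a Riemannian conformal manifold of dimension $d=n+1\ge3$, smooth up to its boundary $\Sigma$. Any cooriented hypersurface is locally such a boundary. Let $\mathbf c_\Sigma$ be the induced conformal class. In Fermi coordinates, $g\in\mathbf c$ has the form
$$g=dr^2+h(r),\qquad h(r)\sim h+rh_1+r^2h_2+\cdots .$$
Put $\nu=\partial_r$ and $H=\frac1{2n}\operatorname{tr}h_1$. Bars, and the operations $\operatorname{tr}$, $\operatorname{tf}$ (trace-free part) and $\operatorname{div}$, refer to $h$. Indices $a,b$ refer to $M$, and $i,j$ to $\Sigma$.

A *natural tensor* is a linear combination of partial contractions of products of $h$ and the tensors $\bar\nabla^m\bar R$ and $\bar\nabla^mh_j$. We give these the *degrees* $0$, $m+2$ and $m+j$. By the Gauss, Codazzi and Jacobi equations, this is the usual class built from the second fundamental form, the curvature of $g$, and their derivatives. A symmetric trace-free natural 2-tensor of degree $k\ge1$ has the form
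$$K=a\operatorname{tf}h_k+Q(h,h_1,\dots,h_{k-1}),\tag{1.1}$$
with $Q$ natural. We call the constant $a$ the *leading coefficient*. It is nonzero exactly when $K$ has transverse order $k$.

We say that $K$ is *covariant on* $\mathbf c$ if $K(e^{2\omega}g)=e^{(2-k)\omega}K(g)$ for all $g\in\mathbf c$ and $\omega\in C^\infty(M)$. A *fundamental form of order* $k$ is a tensor (1.1) with $a=1$ that is covariant on every $\mathbf c$. This is a normalized $(k+1)$st conformal fundamental form in the sense of [BGW]. The first example is $L_1=\operatorname{tf}h_1$.

We call $\mathbf c$ *Poincaré–Einstein* (PE) near $\Sigma$ if, for some defining function $\sigma$, the metric $g_+=\sigma^{-2}g$ satisfies $\operatorname{Ric}(g_+)+ng_+=0$ near $\Sigma$. We call $\mathbf c$ *formally PE* if this holds modulo $O(r^\infty)$. In either case each $h\in\mathbf c_\Sigma$ determines a *geodesic compactification* $g=r^2g_+$ [GL]. For even $d$, the *Dirichlet-to-Neumann tensor* is $\mathrm{DN}^{(d)}=n!\,h_n$, computed in this compactification.

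### 1.2 The best previous results

* For even $d\geq 6$, the main theorem of Blitz, Gover, Kopiński and Waldron [BGKW] gives a natural tensor of transverse order $n$ that is covariant on PE structures. It is proportional to $\mathrm{DN}^{(d)}$, and is unique up to scale on those structures. For odd $d\ge5$ they construct an analogue when $\mathbf c_\Sigma$ is locally conformally flat. They remark that none exists for generic boundaries when $d=5$.
* Fundamental forms exist for $k\le n/2$ [BGW], and for all $k<n$ when $d$ is even [B1]. For even $d$ the obstruction tensor gives the order $k=d$; see [B1]. Vanishing of the forms of order less than $n$ characterizes the PE condition up to a finite order [BGW].
* Blitz and Gover [BG] proved by a variational argument that, for even $d$, a fundamental form of order $n$ exists and recovers $\mathrm{DN}^{(d)}$. They also study formal PE metrics on Bach-flat four-manifolds; compare Remark 6.1.
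* For odd $d$, Blitz [B3] proved nonexistence for $n/2<k<n$. That paper leaves aside the orders $k\ge n$.
* If fundamental forms exist through order $k$, then they and the intrinsic curvature generate the conformal hypersurface invariants of transverse order at most $k$ [B2].

### 1.3 New results

Let $\tilde R$ be the curvature of the Fefferman–Graham ambient metric of $(M,\mathbf c)$, and let $N$ be the normal tractor of $\Sigma$. For even $d$, let $\mathcal O$ be the obstruction tensor of $(M,\mathbf c)$. These objects are recalled in §2. Put
$$\kappa_k=\prod_{j=1}^{\lfloor k/2\rfloor}\frac{n-2k+2j}{n+1-2j}.$$

**Theorem A.** *Let $d\ge3$ and $k\ge1$. A fundamental form $L_k$ of order $k$ exists if and only if $d$ is even or $k\notin(n/2,n]$. For even $d$ and $k>n$ it is given by (3.3). In all other cases of existence with $k\ge2$ it is given by*
$$(L_k)_{ij}=-\frac{2}{k!\,\kappa_k}\operatorname{tf}\,(\tilde\nabla^{k-2}\tilde R)(N,\partial_i,N,\partial_j;N,\dots,N).\tag{1.2}$$

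Call two conformal structures *formally equivalent* if they agree to infinite order along $\Sigma$ after a diffeomorphism between neighbourhoods of $\Sigma$ that fixes $\Sigma$ pointwise.

**Theorem B.** *Let $d\ge4$ be even.*

1. *The map $\mathbf c\mapsto(\mathbf c_\Sigma,L_1,L_2,\dots)$ is a bijection from formal equivalence classes onto the set of all sequences consisting of a conformal class on $\Sigma$ and sections $L_k$ of $S^2_0T^*\Sigma[2-k]$.*
2. *If $\mathbf c$ is formally PE, then $n!\,L_n=\mathrm{DN}^{(d)}$. Every tensor (1.1) of degree $n$ that is covariant on $\mathbf c$ equals $aL_n$ on $\mathbf c$.*
3. *The following are equivalent:*
   * *(a) $\mathbf c$ is formally PE;*
   * *(b) $L_k=0$ for all $k\ne n$, and $\operatorname{div}L_n=0$;*
   * *(c) $L_1=\dots=L_{n-1}=0$ and $\mathcal O=O(r^\infty)$.*

**Theorem C.** *Let $d\ge4$ be even. Then $\mathbf c$ is PE near $\Sigma$ if and only if $\mathcal O=0$ near $\Sigma$ and $L_1=\dots=L_{n-1}=0$.*

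No analyticity is assumed in Theorem C.

**Theorem D.** *Let $d\ge5$ be odd and let $\mathbf c$ be formally PE. There is a tensor (1.1) of degree $n$, with $a\ne0$, that is covariant on the single class $\mathbf c$ if and only if $\mathbf c_\Sigma$ is locally conformally flat.*

The case $k=n$ of (1.2), together with Theorem B(2), recovers the existence, uniqueness and identification of the even-dimensional invariant in [BGKW, BG]. It does so with a closed formula, valid on every hypersurface, and with the exact constant. The further new results are:

* existence in all orders $k>n$, in all dimensions;
* nonexistence at $k=n$ in all odd dimensions;
* Theorem B(1), Theorem B(3) and Theorem C;
* the "only if" part of Theorem D.

The last of these shows that the hypothesis of the odd-dimensional theorem of [BGKW] is necessary for each individual structure. For example, it cannot be weakened to "conformally Einstein boundary". Our proof of Theorem A also covers the known cases.

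## 2. Standard facts

Let $P$ be the Schouten tensor, $J$ its trace, and $\Delta=\nabla^a\nabla_a$. Our sign convention makes $R_{abab}$ positive on the sphere.

**(F1) The ambient metric** [FG, Chapters 2–3]. This is
$$\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g.$$
For any family $g_\rho$ one has $\tilde\nabla(t\partial_t)=\mathrm{Id}$, and $\partial_t$ annihilates $\tilde R$.

For odd $d$, the condition $\widetilde{\operatorname{Ric}}=O(\rho^\infty)$ determines the Taylor series of $g_\rho$. For even $d$ one requires $\widetilde{\operatorname{Ric}}=O(\rho^{d/2-1})$ and $g^{ab}\widetilde{\operatorname{Ric}}_{ab}=O(\rho^{d/2})$. This determines $g_\rho$ modulo $\rho^{d/2}$, and the trace of the next coefficient. In both cases the equations give each determined coefficient recursively as a natural expression in the preceding ones.

For even $d$,
$$\widetilde{\operatorname{Ric}}_{ab}=c_d\,\rho^{d/2-1}\mathcal O_{ab}+O(\rho^{d/2}),\qquad c_d\neq0 .$$
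The tensor $\mathcal O$ is conformally covariant of weight $2-d$ and vanishes for Einstein metrics. Modulo terms at least quadratic in curvature,
$$\mathcal O_{ab}=\Delta^{d/2-2}(\Delta P_{ab}-\nabla_a\nabla_bJ).\tag{2.1}$$

**(F2) Tractors** [BEG, CG]. The tractor bundle $\mathcal T$, with its metric and connection, is the ambient tangent bundle along $\{t=1,\rho=0\}$. It has the frame $X=\partial_t$, $Z_a=\partial_a$, $Y=\partial_\rho$, with
$$\nabla_aX=Z_a,\qquad\nabla_aZ_b=-P_{ab}X-g_{ab}Y,\qquad\nabla_aY=P_a{}^bZ_b.$$
Regard $X$ and $Z_a$ as having weight 1. Under $g\mapsto e^{2\omega}g$, the tractor $X$ is invariant and $Z_a\mapsto Z_a+\omega_aX$. The normal tractor $N=\nu^aZ_a-HX$ is invariant. So is the operator on tractors of weight $w$ given by
$$D=(d+2w-2)(wY+Z^a\nabla_a)-X(\Delta+wJ),$$
which lowers the weight by one. If $I$ is a parallel tractor of length 1 and $\sigma=\langle X,I\rangle$, then $g_+=\sigma^{-2}g$ satisfies $\operatorname{Ric}(g_+)=-ng_+$ where $\sigma\ne0$.

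**(F3) Ambient curvature** [FG, Propositions 6.2 and 6.5]. Give $X,Z_a,Y$ the *strengths* $0,1,2$. Consider a component of $\tilde\nabla^m\tilde R$ at $t=1$, $\rho=0$. If $d$ is even, assume that its total strength is at most $d+1$. Such components are independent of the undetermined coefficients of $g_\rho$, and are natural tensors of $g$. They transform conformally like the components of a tractor of weight $-m-2$.

**(F4) The PE expansion** [FG, Chapter 4, especially Theorem 4.8]. In a geodesic compactification of a formally PE structure, the $h_j$ with $j<n$ are natural tensors of $h$ alone. We have $h_1=0$, and $h_2=-\bar P$ if $n\ge3$. If $n$ is odd, then $h_n$ is trace-free and divergence-free, and every such pair $(h,h_n)$ occurs.

Let $\delta$ be the flat metric on the half-space $\{(r,x):r\ge0\}$. In §§3–5 a prime denotes linearization at $\delta$. By (1.1), the leading coefficient can be read off from
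$$K'(r^kS)=aS,\qquad S=S_{ij}\,dx^idx^j\ \text{ constant and trace-free}.\tag{2.2}$$

## 3. Construction of the forms

### 3.1 The ambient formula

Ambient constructions of submanifold invariants also appear in [CKLTY]. Here we need one particular component of ambient curvature, and its exact leading coefficient.

Let $k\ge2$, and assume $k\le n$ if $d$ is even. Along $\Sigma$ define the symmetric bilinear form
$$\Theta_k(U,V)=(\tilde\nabla^{k-2}\tilde R)(N,U,N,V;N,\dots,N),\qquad U,V\in\operatorname{span}(X,Z_i).$$
Only components of strength at most $k+2$ occur, so (F3) applies.

Differentiate $\tilde R(\cdot,\cdot,\cdot,t\partial_t)=0$ repeatedly and use $\tilde\nabla(t\partial_t)=\mathrm{Id}$. This gives $\Theta_2(U,X)=0$ and, for $k\ge3$,
$$\Theta_k(U,X)=-(k-2)(\tilde\nabla^{k-3}\tilde R)(N,U,N,N;N,\dots,N)=0.$$
The tractor $N$ is invariant, and $Z_i$ changes only by a multiple of $X$. Therefore $\Theta_k(Z_i,Z_j)$ is a natural tensor of degree $k$ that is conformally covariant of weight $2-k$.

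**Lemma 3.1.** *The leading coefficient of $\operatorname{tf}\Theta_k(Z_i,Z_j)$ is $-\frac12k!\,\kappa_k$.*

*Proof.* Take $g=\delta+\epsilon r^kS$ and $g_\rho=\delta+\epsilon f(r,\rho)S+O(\epsilon^2)$. The tensor $fS$ is trace-free and divergence-free. The linearized ambient equations [FG, (3.17)] therefore reduce to
$$\rho f_{\rho\rho}-(\tfrac d2-1)f_\rho-\tfrac12f_{rr}=0,\qquad f(r,0)=r^k.$$
Writing $f=\sum_j f_j\,r^{k-2j}(2\rho)^j$, we obtain
$$(j+1)(j+\tfrac{1-n}2)f_{j+1}=(j-\tfrac k2)(j+\tfrac{1-k}2)f_j .$$
A solution is the polynomial
$$f=r^k\,{}_2F_1\!\left(-\tfrac k2,\tfrac{1-k}2;\tfrac{1-n}2;\tfrac{2\rho}{r^2}\right),$$
where the series is summed over $0\le j\le p:=\lfloor k/2\rfloor$. For even $d$ we have $p\le d/2-1$, so no denominator vanishes, and this solution corresponds to setting the undetermined coefficients equal to zero. The Chu–Vandermonde identity gives
$$f(1,\tfrac12)=\frac{(k-p-\frac n2)_p}{(\frac{1-n}2)_p}=\kappa_k ,$$
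where $(\cdot)_p$ is the rising factorial.

The ambient metric of $\delta$ is flat, with linear coordinates
$$t,\qquad tx^i,\qquad z=tr,\qquad t\big(\rho-\tfrac12(r^2+|x|^2)\big).$$
Along $\Sigma$ we have $N=\partial_z$. The $z$-line through a point of $\Sigma$ is given by $t=1$, $x$ constant, $r=z$, $\rho=z^2/2$.

The perturbation $\tilde\gamma=t^2fS_{ij}dx^idx^j$ annihilates $\partial_z$. In the linear coordinates it follows that $\tilde R'(\partial_z,\cdot,\partial_z,\cdot)=-\frac12\partial_z^2\tilde\gamma$. Since the background is flat,
$$\Theta_k'=-\tfrac12\,\frac{d^k}{dz^k}f(z,z^2/2)\Big|_{z=0}S=-\tfrac12k!\,\kappa_k\,S.$$
Now apply (2.2). ∎

The number $\kappa_k$ vanishes exactly when $k-n/2\in\{1,\dots,\lfloor k/2\rfloor\}$. This means that $n$ is even and $n/2<k\le n$. Thus (1.2) defines a fundamental form in all the cases claimed.

### 3.2 Even dimensions, beyond the critical order

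Let $d$ be even and $k\ge d$. We apply the normal operators of Gover and Peterson [GP] to the obstruction tensor, and then project. The projection is as follows.

**Lemma 3.2.** *Let $U$ be a symmetric 2-tractor of weight $-k$ along $\Sigma$. Put $\mathsf a=U(X,X)$, $\mathsf b_i=U(X,Z_i)$ and $\mathsf e_{ij}=U(Z_i,Z_j)$. Then*
$$\Pi_kU=\operatorname{tf}\Big[\mathsf e_{ij}+\frac2k\bar\nabla_{(i}\mathsf b_{j)}+\frac1{k(k-1)}\big(\bar\nabla_i\bar\nabla_j+k\bar P_{ij}\big)\mathsf a\Big]\tag{3.1}$$
*is conformally covariant of weight $2-k$.*

*Proof.* All three components have weight $2-k$. Write $\omega_i=\bar\nabla_i\omega$ and $\omega_{ij}=\bar\nabla_i\bar\nabla_j\omega$. Omitting the overall weight factor and pure trace terms, the infinitesimal conformal variations are
$$\begin{aligned}
\mathsf e_{ij}&:\quad 2\omega_{(i}\mathsf b_{j)},\\
\bar\nabla_{(i}\mathsf b_{j)}&:\quad -k\,\omega_{(i}\mathsf b_{j)}+\omega_{(i}\bar\nabla_{j)}\mathsf a+\omega_{ij}\mathsf a,\\
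\bar\nabla_i\bar\nabla_j\mathsf a&:\quad 2(1-k)\,\omega_{(i}\bar\nabla_{j)}\mathsf a+(2-k)\,\omega_{ij}\mathsf a,\\
\bar P_{ij}\mathsf a&:\quad -\omega_{ij}\mathsf a .
\end{aligned}$$
They cancel in (3.1). This holds at every metric, so it integrates to finite conformal changes. ∎

Put $\ell=k-d+2$, and define
$$\begin{aligned}
\mathbb O_{ABCD}&=\mathcal O_{ab}\,(X_AZ^a_B-X_BZ^a_A)(X_CZ^b_D-X_DZ^b_C),\\
U_{BD}&=N^AN^CN^{E_1}\cdots N^{E_\ell}\,D_{E_1}\cdots D_{E_\ell}\mathbb O_{ABCD}.
\end{aligned}\tag{3.2}$$
By (F2), $\mathbb O$ is an invariant tractor of weight $2-d$. Hence $U$ is an invariant symmetric tractor of weight $-k$ along $\Sigma$.

We linearize in the direction $r^kS$. By (2.1),
$$\mathcal O'=-\frac{1}{2(n-1)}\partial_r^d(r^k)\,S=-\frac{k!}{2(n-1)(\ell-2)!}\,r^{\ell-2}S.$$
Since $\mathcal O(\delta)=0$, all other ingredients of (3.2) are evaluated at $\delta$. There $N$ extends to the parallel tractor $I=rY+Z_r$, and contraction with $I$ commutes with $D$. Thus
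$$U'=(I\cdot D)^\ell\big(r^2\mathcal O'_{ij}Z^iZ^j\big)\big|_{r=0},\qquad I\cdot D=(d+2w-2)\nabla_r-r\Delta .$$
If $V$ is smooth and $r^sV$ has weight $w$, then
$$I\cdot D(r^sV)=s(d+2w-1-s)\,r^{s-1}V+O(r^s).$$
Apply this successively with $(s,w)=(\ell-m,\,2-d-m)$ for $m=0,\dots,\ell-1$. We find $U'=\mu_kS_{ij}Z^iZ^j$, where
$$\mu_k=-\frac{k!\,\ell(\ell-1)}{2(n-1)}\prod_{m=0}^{\ell-1}(1-k-m)\ne0 .$$
So $\mathsf a'=0$, $\mathsf b'=0$ and $\mathsf e'=\mu_kS$. Consequently
$$L_k=\mu_k^{-1}\,\Pi_kU\tag{3.3}$$
is a fundamental form of order $k$. By construction, it vanishes whenever $\mathcal O=O(r^\infty)$.

This proves the existence part of Theorem A.

## 4. Odd dimensions

Both nonexistence statements follow by testing covariance against one inversion.

**Lemma 4.1.** *Let $n\ge4$ be even, $n/2<k\le n$, and $e=n-k$. Let $W\ne0$ be an algebraic Weyl tensor on $\mathbb R^n$, and put*
$$\beta=W_{iljm}x^lx^m\,dx^idx^j,\qquad\gamma=r^e\beta .$$
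*Suppose that $g_\epsilon=\delta+\epsilon\gamma+o(\epsilon)$ in $C^\infty$ on the half-ball of radius 2, as $\epsilon\downarrow0$. If a tensor (1.1) of degree $k$ is covariant on each class $[g_\epsilon]$, then $a=0$.*

*Proof.* The tensor $\beta$ is nonzero, trace-free and divergence-free. Its components are harmonic quadratic polynomials, and $x^i\beta_{ij}=0$. Hence $|x|^s\beta$ is trace-free and divergence-free for every $s$, and
$$\bar\Delta(|x|^s\beta)=s(s+n+2)|x|^{s-2}\beta.\tag{4.1}$$

Consider a tangential perturbation $\eta\sim\sum r^j\eta_j$ all of whose coefficients are trace-free and divergence-free. In any nonzero term of $K'(\eta)$, both indices of $\eta_j$ must remain free. The tangential derivatives must then be contracted with each other. Therefore
$$K'(\eta)=\sum_{0\le m\le k/2}a_m\bar\Delta^m\eta_{k-2m},\qquad a_0=a,\tag{4.2}$$
with constants $a_m$. Put $p=k-n/2\ge1$, so that $k=e+2p$. Then $K'(\gamma)=a_p\bar\Delta^p\beta=0$.

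Let $y=(r,x)$ and $\iota(y)=y/|y|^2$. We have $\iota^*\delta=|y|^{-4}\delta$, and the skew symmetries of $W$ give $\iota^*\beta=|y|^{-8}\beta$. Near $|y|=1$ it follows that
$$|y|^4\iota^*g_\epsilon=\delta+\epsilon\hat\gamma+o(\epsilon),\qquad\hat\gamma=r^e(r^2+|x|^2)^{-e-2}\beta.$$
Naturality and covariance give
$$K(|y|^4\iota^*g_\epsilon)=|x|^{4-2k}\iota^*K(g_\epsilon).$$
Dividing by $\epsilon$ and letting $\epsilon\to0$, we get $K'(\hat\gamma)=0$.

On the other hand, the nonzero Taylor coefficients of $\hat\gamma$ are
$$\hat\gamma_{e+2i}=\binom{-e-2}{i}|x|^{-2e-4-2i}\beta,\qquad i\ge0 .$$
For $i\le p$, this coefficient is acted on in (4.2) by $\bar\Delta^{p-i}$. If $i<p$, the last Laplacian acts on a multiple of $|x|^{-2e-2-2p}\beta=|x|^{-n-2}\beta$, and so gives zero by (4.1). Only $i=p$ remains:
$$0=K'(\hat\gamma)=a\binom{-e-2}{p}|x|^{-n-4}\beta .$$
The binomial coefficient is nonzero, so $a=0$. ∎

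**End of the proof of Theorem A.** For even $n\ge4$, apply Lemma 4.1 to $g_\epsilon=\delta+\epsilon\gamma$.

For $n=2$, the only order to exclude is $k=2$. The metric $g=e^{2\omega(x)}\delta$ has $h_1=0$, and the Ricci tensor of a surface is pure trace. Hence
$$K(g)=a\operatorname{tf}h_2=a\operatorname{tf}(\partial_i\partial_j\omega-\partial_i\omega\,\partial_j\omega).$$
Covariance forces this to vanish for all $\omega$, so $a=0$. ∎

**Proof of Theorem D.** Suppose that $\mathbf c_\Sigma$ is not locally conformally flat. Since $n\ge4$, its Weyl tensor $\bar W$ is nonzero at some point $x_0$. Choose $h\in\mathbf c_\Sigma$ with $\bar P(x_0)=0$, and take normal coordinates centred at $x_0$. By (F4), the geodesic compactification is
$$g=\delta-\tfrac13\bar W_{iljm}(x_0)\,x^lx^m\,dx^idx^j+O(|y|^3).$$
Let $g_\epsilon$ have the components $g_{ab}(\sqrt\epsilon\,y)$. It is a constant multiple of a pullback of $g$. Natural tensors are local, so any $K$ that is covariant on $\mathbf c$ is covariant on each $[g_\epsilon]$. Lemma 4.1, with $k=n$ and $W=-\frac13\bar W(x_0)$, gives $a=0$.

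The converse is due to [BGKW]; here is a short proof. Locally choose $h$ flat. Then (F4) gives $g=\delta+O(r^n)$, so the Weyl tensor $W$ of $M$ is $O(r^{n-2})$. Consider
$$\operatorname{tf}\,(\nabla^{n-2}W)(\nu,\cdot,\nu,\cdot\,;\nu,\dots,\nu).$$
Every extra term in its conformal transformation law contains fewer than $n-2$ derivatives of $W$, and so vanishes on $\Sigma$. Thus it is covariant on $\mathbf c$. By (2.2), its leading coefficient is $-\frac{n!\,(n-2)}{2(n-1)}\ne0$. ∎

## 5. Proof of Theorem B

From now on $d$ is even.

### 5.1 Part (1)

Call $g\in\mathbf c$ a *normal scale* if $\operatorname{tr}h_j=0$ for all $j\ge1$. This plays the role of the scales with vanishing $T$-curvatures in [GP].

Every $h\in\mathbf c_\Sigma$ is induced by a normal scale. To see this, replace $g$ by $e^{2r^j\varphi(x)}g$ with $j\geq1$. The new Fermi coordinates are
$$\hat r=r+\frac{\varphi\, r^{j+1}}{j+1}+O(r^{j+2}),\qquad\hat x=x+O(r^{j+2}).$$
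Hence $h,h_1,\dots,h_{j-1}$ are unchanged, and $h_j$ changes by $2\varphi h$. We can therefore remove the traces successively and apply Borel's lemma.

In a normal scale,
$$L_k=h_k+Q_k(h,h_1,\dots,h_{k-1}),\tag{5.1}$$
with $Q_k$ trace-free. For fixed $h$, this triangular system is a bijection between sequences $(h_k)$ and $(L_k)$ of trace-free tensors.

Suppose two structures have the same data. Their normal scales over a common $h$ then have the same $h_k$, and identifying Fermi coordinates gives a formal equivalence. Conversely, given any data, solve (5.1) for the $h_k$ and realize the resulting series by Borel's lemma. ∎

### 5.2 Part (2)

We use the parity argument of [BGKW]. Evaluate a tensor (1.1) of degree $n$ in a geodesic compactification. By (F4), $Q$ becomes a natural 2-tensor of $h$ alone, of odd degree $n$. The rank of $\bar\nabla^m\bar R$ has the same parity as its degree, and contractions preserve the parity of the rank. So $Q=0$ and $K=ah_n$.

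In particular $L_n=h_n$. If $K$ is covariant on $\mathbf c$, then the identity $K=aL_n$ holds in every scale. ∎

### 5.3 Part (3)

**Lemma 5.1.** *Suppose that $g_+=\sigma^{-2}g$ satisfies $\operatorname{Ric}(g_+)+ng_+=O(r^\infty)$, and put $I_0=\frac1dD\sigma$. Then*
$$I_0|_\Sigma=N,\qquad\nabla I_0=O(r^\infty),\qquad\mathcal O=O(r^\infty),\qquad L_1=\dots=L_{n-1}=0.$$

*Proof.* In a geodesic compactification, $\sigma=r$ and $h_1=0$. This gives $I_0|_\Sigma=N$ and $L_1=0$.

Now compute in the scale $g_+$ on the interior. All quantities below, including the changes of frame between the scales $g_+$ and $g$, have at worst poles of finite order at $r=0$. Errors that are $O(r^\infty)$ therefore remain so. In this scale
$$I_0=Y-\tfrac1dJX=Y+\tfrac12X+O(r^\infty),$$
and (F2) gives $\nabla I_0=O(r^\infty)$.

Put $z=t(1+\rho/2)$ and $s=t(1-\rho/2)$, and consider
$$\tilde g_*=2\rho\,dt^2+2t\,dt\,d\rho+t^2(1-\tfrac\rho2)^2g_+=dz^2-ds^2+s^2g_+ .$$
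Its Ricci tensor is $\operatorname{Ric}(g_+)+ng_+=O(r^\infty)$. By the recursion in (F1), $g_+$ has an ambient metric whose Taylor coefficients in $\rho$ differ from those of $\tilde g_*$ by $O(r^\infty)$. In particular $\mathcal O=O(r^\infty)$.

The field $\partial_z$ is parallel for $\tilde g_*$, so it annihilates the curvature of $\tilde g_*$ and all its covariant derivatives. At $t=1$, $\rho=0$ it equals $Y+\frac12X$. Hence
$$(\tilde\nabla^{k-2}\tilde R)(I_0,\cdot,\dots,\cdot)=O(r^\infty)$$
when the other $k+1$ slots are filled with $X$'s and $Z$'s.

The components involved have strength at most $k+3$, which is at most $d+1$ for $2\le k<n$. For these $k$, (F3) shows that the same estimate holds in the scale $g$. In that scale the left side is smooth up to $\Sigma$. Since $I_0|_\Sigma=N$, we get $\Theta_k=0$. ∎

**(a)⇒(c).** This is contained in Lemma 5.1.

**(c)⇒(b).** Formula (3.3) gives $L_k=0$ for $k>n$. It remains to compute $\operatorname{div}L_n$.

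The 1-form $\mathcal O(\nu,\cdot)$ on $\Sigma$ is natural of degree $n+1$. It cannot contain $h_{n+1}$ or $h_1\otimes h_n$, since these have even rank. In a normal scale it therefore has the form
$$\mathcal O(\nu,\cdot)=b\operatorname{div}h_n+Q(h,h_1,\dots,h_{n-1}).\tag{5.2}$$
To find $b$, linearize in the direction $\gamma=r^nT(x)$, with $T$ tangential and trace-free. Then
$$P'_{ri}=\frac{\partial_r(\operatorname{div}\gamma)_i}{2(n-1)},\qquad J'=O(r^n).$$
Formula (2.1) now gives $b=\frac{n!}{2(n-1)}\ne0$.

By (F4), there is a formally PE structure $\mathbf c^0$ with the same conformal infinity as $\mathbf c$ and with $\mathrm{DN}^{(d)}=0$. By Lemma 5.1 and part (2), it has $L_1=\dots=L_n=0$ and $\mathcal O|_\Sigma=0$.

Take normal scales for $\mathbf c$ and $\mathbf c^0$ over the same $h$. By (5.1), $h_j=h_j^0$ for $j<n$, and $h_n-h_n^0=L_n(\mathbf c)$. Subtracting the two instances of (5.2) gives $b\operatorname{div}L_n=\mathcal O(\nu,\cdot)=0$.

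**(b)⇒(a).** By (F4), there is a formally PE structure with conformal infinity $\mathbf c_\Sigma$ and with $\mathrm{DN}^{(d)}=n!\,L_n(\mathbf c)$. By part (2) and the implications already proved, it has the same $L_k$ as $\mathbf c$ for every $k$. By part (1) it is formally equivalent to $\mathbf c$. Hence $\mathbf c$ is formally PE. ∎

## 6. Proof of Theorem C

Necessity follows from (F1) and Theorem B.

For sufficiency, Theorem B shows that $\mathbf c$ is formally PE. Fix $g\in\mathbf c$, and extend $N$ to a tractor $I$ by parallel transport along the normal geodesics. By Lemma 5.1, $I-I_0=O(r^\infty)$. Hence
$$\alpha:=\nabla I=O(r^\infty).$$
It suffices to show that $\alpha=0$ near each point of $\Sigma$. Indeed, $I$ is then parallel of length 1, and $\langle X,I\rangle$ is a defining function because $I|_\Sigma=N$. So (F2) gives the required PE metric.

We couple an elliptic system to a transport equation, following the strategy used for Einstein metrics and Killing fields in [Bi, AIK]. The additional step is to turn $\mathcal O=0$, which has order $d$, into a suitable triangular system of second order.

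### Step 1. The ambient Yang–Mills equations

Put $q=d/2-2\ge0$. By (F1), $\widetilde{\operatorname{Ric}}=O(\rho^{q+1})$ and $\widetilde{\operatorname{Ric}}(\partial_t,\cdot)=0$. Since $\mathcal O=0$, also $\widetilde{\operatorname{Ric}}_{ab}=O(\rho^{q+2})$.

Regard $\tilde R$ as an endomorphism-valued 2-form $\mathcal F$. The contracted Bianchi identity is
$$\tilde\nabla^A\tilde R_{ABCE}=\tilde\nabla_C\widetilde{\operatorname{Ric}}_{EB}-\tilde\nabla_E\widetilde{\operatorname{Ric}}_{CB}.$$
Only $\partial_\rho$ lowers the order of vanishing in $\rho$, and by skew symmetry at most one of $C,E$ is the index $\rho$. Hence
$$\tilde\nabla^A\mathcal F_{Ab}=O(\rho^{q+1}),\qquad\tilde\nabla^A\mathcal F_{A\rho}=O(\rho^q).$$

Identify the ambient tangent bundle with the pullback of $\mathcal T$ by parallel transport, first along the $\rho$-lines at $t=1$ and then along the $t$-lines. Since $\mathcal F(\partial_t,\cdot)=0$, the connection becomes $\nabla+A$, where
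$$A\sim\sum_{j\ge1}\rho^jA_j,\qquad A_j\in\Omega^1(M,\operatorname{End}\mathcal T).$$
Write a dot for $\partial_\rho$, and $F_0$ for the tractor curvature. The components of $\mathcal F$ are then
$$\mathcal F_{\rho a}=\dot A_a,\qquad \mathcal F_{ab}=F_{ab},\qquad F=F_0+d^\nabla A+A\wedge A .$$

The nonzero entries of the inverse ambient metric are $\tilde g^{t\rho}=t^{-1}$, $\tilde g^{\rho\rho}=-2\rho t^{-2}$ and $\tilde g^{ab}=t^{-2}g_\rho^{ab}$. The volume density is $t^{d+1}v$, where $v=\sqrt{\det g_\rho}$. The divergence formula for 2-forms therefore gives
$$\mathcal D_aF^{ab}+(d-2)\dot A^b-2v^{-1}\partial_\rho(\rho v\dot A^b)=O(\rho^{q+1}),\tag{6.1}$$
$$\mathcal D_a\dot A^a=O(\rho^q).\tag{6.2}$$
Here the indices of $F$ and $\dot A$ are raised with $g_\rho$, and $\mathcal D$ couples $\nabla+A$ to the Levi-Civita connection of $g_\rho$.

### Step 2. A triangular system

For $\operatorname{End}\mathcal T$-valued tensors $B_1,B_2,\dots$, let $\langle B_1,B_2,\dots\rangle$ denote the set of finite sums of tensor contractions of compositions $C\circ B_i$. The coefficients $C$ are $\operatorname{End}\mathcal T$-valued tensors, smooth up to $\Sigma$. Note that $[B_1,B_2]\in\langle B_1,B_2\rangle$. We write $\nabla^{\le m}B$ for the list $B,\nabla B,\dots,\nabla^mB$.

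At $\rho=0$, equation (6.1) says
$$\nabla^a(F_0)_{ab}=-2q\,(A_1)_b.\tag{6.3}$$
Together with $d^\nabla F_0=0$ and the Weitzenböck formula, this gives
$$\Delta F_0\in\langle F_0,\;q\nabla A_1\rangle.\tag{6.4}$$

For $1\le j\le q$ put
$$\mathcal M_j=\big\langle\nabla^{\le1}F_0,\ \nabla^{\le2}A_1,\dots,\nabla^{\le2}A_{j-1},\ A_j\big\rangle.$$
The coefficient of $\rho^j$ in (6.1) gives
$$\nabla^a\big(\nabla_a(A_j)_b-\nabla_b(A_j)_a\big)+2(j+1)(q-j)(A_{j+1})_b\in\mathcal M_j .$$
The coefficient of $\rho^{j-1}$ in (6.2) gives
$$\nabla^a(A_j)_a\in\langle\nabla^{\le1}A_1,\dots,\nabla^{\le1}A_{j-1}\rangle.$$
Differentiating the last relation and commuting derivatives, we get $\nabla^a\nabla_b(A_j)_a\in\mathcal M_j$. Therefore
$$\Delta A_j+2(j+1)(q-j)A_{j+1}\in\mathcal M_j\qquad(1\le j\le q).\tag{6.5}$$
The coefficient of $A_{q+1}$ is zero, so the system closes.

Now put $u_0=F_0I$, and $u_j=A_jI$ for $1\le j\le q$. Use Fermi coordinates and a frame of $\mathcal T$ that is parallel along $\partial_r$. Let $\xi$ be the list of the components of $\alpha$ and their first partial derivatives.

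For a smooth endomorphism-valued tensor $B$ and $m\le2$, the Leibniz rule gives $(\nabla^mB)I=\nabla^m(BI)+O(|\xi|)$. Applying (6.4) and (6.5) to $I$, we obtain locally
$$\begin{aligned}
|\Delta u_0|&\le C\big(|u_0|+q|\nabla^{\le1}u_1|+|\xi|\big),\\
|\Delta u_j|&\le C\Big((q-j)|u_{j+1}|+|u_j|+\sum_{1\le i<j}|\nabla^{\le2}u_i|+|\nabla^{\le1}u_0|+|\xi|\Big)
\end{aligned}\tag{6.6}$$
for $1\le j\le q$. Terms with a zero coefficient are absent.

We also have $u_0=d^\nabla\alpha$ and $\alpha(\partial_r)=0$. Thus $\partial_r\alpha_i=(u_0)_{ri}$, and so
$$|\partial_r\xi|\le C|\nabla^{\le1}u_0|.\tag{6.7}$$

Both $\xi$ and $u_0$ are $O(r^\infty)$. If $q\ge1$, applying (6.3) to $I$ shows that $u_1=O(r^\infty)$. Applying (6.5) to $I$ for $j<q$ then shows inductively that every $u_j$ is $O(r^\infty)$. Hence $\xi,u_0,\dots,u_q$ extend smoothly by zero to $r<0$. Extend the metric and the connection smoothly in any way. Then (6.6) and (6.7) hold on a full coordinate ball $\Omega$ centred at the chosen point of $\Sigma$.

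### Step 3. Unique continuation

Let $\phi=\exp(-\lambda(r+|x|^2))$, and write $\|f\|_\tau=\|e^{\tau\phi}f\|_{L^2(\Omega)}$. Fix $\lambda$ sufficiently large. The classical elliptic Carleman estimate [LL, §3] states that, for all large $\tau$ and all $u\in C_c^\infty(\Omega)$,
$$\sum_{m=0}^2\tau^{3/2-m}\|\nabla^mu\|_\tau\le C\|\Delta u\|_\tau .\tag{6.8}$$
The term $m=2$ follows from the other two and the elliptic $H^2$ estimate for $e^{\tau\phi}u$. The estimate applies to bundle-valued $u$, because $\Delta$ has scalar principal part and lower order terms can be absorbed.

Since $\partial_r\phi$ is negative and bounded away from zero on $\Omega$, integrating $\partial_r(e^{2\tau\phi}|f|^2)$ also gives
$$\tau\|f\|_\tau\le C\|\partial_rf\|_\tau,\qquad f\in C_c^\infty(\Omega).\tag{6.9}$$

Choose $\chi\in C_c^\infty(\Omega)$ equal to 1 near the centre. There is $\theta<1=\phi(0)$ such that $\phi\le\theta$ on $\operatorname{supp}d\chi\cap\{r\ge0\}$. Our unknowns vanish for $r<0$, so every term containing a derivative of $\chi$ has norm at most $Ce^{\tau\theta}$.

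Put $b_j=\max(j,1)$ and
$$E=\sum_{j=0}^q\sum_{m=0}^2\tau^{3/2-m-b_j}\|\nabla^m(\chi u_j)\|_\tau .$$
By (6.7) and (6.9),
$$\|\chi\xi\|_\tau\le C\tau^{-1/2}E+Ce^{\tau\theta}.\tag{6.10}$$

Whenever $\nabla^mu_i$ occurs in the bound (6.6) for $\Delta u_j$, we have $b_i+m\le b_j+1$. For each such term,
$$\tau^{-b_j}\|\nabla^m(\chi u_i)\|_\tau\le\tau^{\,b_i+m-b_j-3/2}E\le\tau^{-1/2}E .$$
Apply (6.8) to $\chi u_j$, multiply by $\tau^{-b_j}$, and sum over $j$. Using (6.6) and (6.10), we get
$$E\le C\tau^{-1/2}E+Ce^{\tau\theta}.$$
For large $\tau$ this gives $E\le Ce^{\tau\theta}$, and then (6.10) gives $\|\chi\xi\|_\tau\le Ce^{\tau\theta}$.

Letting $\tau\to\infty$ shows that $\chi\xi=0$ on $\{\phi>\theta\}$. This set is a neighbourhood of the centre. So $\alpha=0$ near the chosen point, which proves Theorem C. ∎

**Remark 6.1.** For $d=4$, Theorem C says that a Bach-flat structure is PE near $\Sigma$ exactly when $\Sigma$ is umbilic and $W_{\nu i\nu j}=0$ along $\Sigma$. The second condition is needed even for the formal conclusion. The product $S^2\times S^2_+$ of a unit sphere and a unit hemisphere is Einstein, hence Bach-flat, and has totally geodesic boundary. But it has $W_{\nu i\nu j}\ne0$, so it is not formally PE. The umbilicity hypothesis in the four-dimensional statement in the introduction of [BG] must therefore be supplemented.
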